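\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\mP}{\mathbf{P}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\HC}{H_{\omega_1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}
\title[The definable tree property]{A direct proof of the equiconsistency theorem\\
for the definable tree property on $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Leshem's theorem that the tree property for
$\omega_1$-trees definable over $(\HC,\in)$ has exactly the consistency
strength of a $\Pi^1_1$ reflecting cardinal. The upper bound is a pigeonhole
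argument followed by one use of reflection. The lower bound applies
condensation to a model of a single complete theory. No extension property,
partition relation or ultrapower is needed. The upper bound covers trees
definable in the very wide sense, over any ground model.
\end{abstract}
\maketitle

\section{Introduction}

Aronszajn's construction of an $\omega_1$-tree without a cofinal branch makes
a choice at each countable limit ordinal. Leshem \cite{Le} showed that there
need not be a definable such tree, and found the large cardinal that is
required for this. The two halves of his result are the following
\cite[Theorems 4.1 and 5.1]{Le}.

\begin{theorem}[Leshem]\label{main}
\leavevmode
\begin{itemize}
\item[1.] If $\kappa$ is $\Pi^1_1$ reflecting, then $\Coll(\omega,<\kappa)$
forces the definable tree property on $\aleph_1$.
\item[2.] If the definable tree property holds on $\aleph_1$, then
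$\aleph_1^V$ is $\Pi^1_1$ reflecting in $L$.
\end{itemize}
Hence the two properties are equiconsistent over ZFC.
\end{theorem}

The original proof rests on a characterization of $\Pi^1_1$ reflection by
$\Sigma_n$-elementary end extensions of $V_\kappa$, called the extension
property. For part 1, this property gives a branch through a tree of names,
the branch gives a definable Ramsey theorem in the generic extension, and the
Ramsey theorem is applied to a linear extension of the given tree. For part 2,
a branch gives an ultrafilter on $\Sigma_n$ definable sets, and a restricted
\L o\'s theorem for the ultrapower gives the extension property.

Bagaria and Bosch \cite{BaBo,Bo} studied level by level versions of these
cardinals. Daghighi and Pourmahdian \cite{DaPo} extended the theorem to all
successors of regular cardinals. They rely on Leshem's arguments in both
directions, and use the extension property to show that small forcing
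preserves $\Pi^1_1$ reflection. Golshani and Mirabi \cite{GoMi} gave a short
proof of part 1 from a measurable cardinal, by lifting an elementary
embedding.

In this paper we prove both parts from the definition of $\Pi^1_1$ reflection,
read contrapositively: a $\Sigma^1_1$ statement which holds everywhere below
$\kappa$ holds at $\kappa$. In part 1 the statement is ``some condition forces
an unbounded family of nodes to be a chain'', and the pigeonhole principle
verifies it below $\kappa$. In part 2 we observe that ``the statement holds at
every ordinal'' is one first order sentence. A branch carries this sentence
from countable levels of $L$ to a level above $\omega_1$. Thus the extension
property, the Ramsey theorem and the ultrapower all disappear. We never count
quantifiers, and we need no preservation theorem for $\Pi^1_1$ reflection.
Leshem also extends part 1 to trees definable in the very wide sense when the
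ground model is $L$. We obtain this for every ground model.

The tools have been used before. Stabilizing a condition of a small forcing
along the predecessors of a node is familiar from work on the tree property,
such as that of Magidor and Shelah \cite{MgSh}. Our tree of theories is a
variant of the trees of Enayat and Hamkins
\cite[Definition 2.2 and Lemma 2.5]{EnHa}, who use them to build
$\Sigma_n$-elementary end extensions; compare also the compactness proof of
Keisler's extension theorem \cite[\S4]{Ka}. The idea that a branch should
produce a level of $L$ containing a counterexample to a $\Pi^1_1$ statement is
that of Silver's Aronszajn tree in $L$. See Harrington and Shelah \cite{HaSh},
and Schrittesser \cite[\S5]{Sc}, who works with a tree of $\Sigma_1$ Skolem
hulls. Our contribution is to put these ideas together into a direct proof.

Section \ref{trees} fixes the notions of definability and puts the tree
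property in a convenient form. Section \ref{reflect} does the same for
$\Pi^1_1$ reflection. We prove part 1 in section \ref{forcing} and part 2 in
section \ref{lower}. The further results of \cite{Le}, on Martin's axiom and
on higher cardinals, are not treated here.

\section{Definable $\omega_1$-trees}\label{trees}

By an $\omega_1$-tree we mean a rooted tree $T$ of height $\omega_1$ whose
levels $T_\delta$ are countable. A cofinal branch is a chain meeting every
level. Definitions are always first order and may use parameters. Unless
another structure is named, \emph{definable} means definable over $(\HC,\in)$.

\begin{definition}[\cite{Le}]
Let $(T,<_T)$ be an $\omega_1$-tree.
\begin{itemize}
\item It is definable in the \emph{very wide sense} if $T$ and $<_T$ are
definable subsets of $\HC$.
\item It is definable in the \emph{wide sense} if, in addition, there is a
definable bijection of $\omega_1$ with $T$.
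\item It is definable in the \emph{strict sense} if $T=\omega_1$ and $<_T$ is
definable.
\end{itemize}
The \emph{definable tree property on $\aleph_1$} says that all
$\omega_1$-trees definable in the strict sense have cofinal branches.
\end{definition}

Since $\HC$ is closed under countable sequences, a recursion of length
$\omega_1$ by a definable rule produces a definable sequence. In particular
$L_{\omega_1}$ and its canonical well-ordering are definable, and so is the
sequence of levels of a definable tree.

\begin{lemma}\label{list}
Assume the definable tree property on $\aleph_1$. Let
$\langle f_\alpha:\alpha<\omega_1\rangle$ be a definable sequence of functions
$f_\alpha:\alpha+1\to\HC$, and suppose that
\[
S_\delta=\{f_\alpha\rest\delta:\delta\le\alpha<\omega_1\}
\]
is countable for each $\delta<\omega_1$. Then there is a function $f$ on
$\omega_1$ such that $f\rest\delta\in S_\delta$ for all $\delta<\omega_1$.
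\end{lemma}

\begin{proof}
Ordered by inclusion, $\bigcup_\delta S_\delta$ is an $\omega_1$-tree with
levels $S_\delta$. Label each node by the lexicographically least pair
$(\alpha,\delta)$, $\delta\le\alpha$, for which it equals
$f_\alpha\rest\delta$. The labels have order type $\omega_1$, so their
increasing enumeration gives an isomorphic tree definable in the strict sense.
Let $f$ be the union of a cofinal branch of $\bigcup_\delta S_\delta$.
\end{proof}

\section{$\Pi^1_1$ reflecting cardinals}\label{reflect}

\begin{definition}[\cite{Le}]
An inaccessible cardinal $\kappa$ is \emph{$\Pi^1_1$ reflecting} if, whenever
$A\subseteq V_\kappa$ is definable over $(V_\kappa,\in)$, each $\Pi^1_1$
sentence true in $(V_\kappa,\in,A)$ is true in
$(V_\alpha,\in,A\cap V_\alpha)$ for some $0<\alpha<\kappa$.
\end{definition}

\begin{lemma}\label{up}
Let $\kappa$ be $\Pi^1_1$ reflecting, and let $R\subseteq V_\kappa$ and
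$h:\kappa\to\kappa$ be definable over $V_\kappa$. Suppose that a $\Sigma^1_1$
sentence $\Psi$ holds in $(V_\alpha,\in,R\cap V_\alpha)$ for every infinite
regular $\alpha<\kappa$ closed under $h$. Then $\Psi$ holds in
$(V_\kappa,\in,R)$.
\end{lemma}

\begin{proof}
Otherwise put $A=(\{0\}\times R)\cup(\{1\}\times h)$ and reflect the $\Pi^1_1$
sentence ``$\Psi$ fails, there is no largest ordinal, $h$ is defined at every
ordinal, and no class function maps an ordinal cofinally into the ordinals''.
This gives an infinite regular $\alpha<\kappa$, closed under $h$, at which
$\Psi$ fails.
\end{proof}

\section{The forcing construction}\label{forcing}

Let $\kappa$ be inaccessible, let $\mP=\Coll(\omega,<\kappa)$, and let $G$ be
$\mP$-generic over $V$. For $\eps<\kappa$ put $\mP_\eps=\Coll(\omega,<\eps)$
and $G_\eps=G\cap\mP_\eps$, and write $p\rest\eps$ for the restriction of a
condition $p$ to $\mP_\eps$. In this section $\Vdash$ refers to $\mP$, the
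sets $V_\rho$ are computed in the ground model, and $\HC$ is computed in the
extension. We prove part 1 of Theorem \ref{main} in the following form.

\begin{theorem}\label{upper}
If $\kappa$ is $\Pi^1_1$ reflecting, then in $V[G]$ every $\omega_1$-tree
definable in the very wide sense has a cofinal branch.
\end{theorem}

We use the classical properties of the Levy collapse of an inaccessible
cardinal (\cite{So}; see \cite[\S10]{Ka} or \cite[Chapter 26]{Je}).
\begin{itemize}
\item[(F1)] $\mP$ is $\kappa$-c.c.\ and $\kappa=\omega_1^{V[G]}$. Each element
of $\HC$ lies in some $V[G_\eps]$. The cardinal $\kappa$ is inaccessible in
$V[G_\eps]$, and $\HC\cap V[G_\eps]$ consists of the values of the
$\mP_\eps$-names in $V_\kappa$.
\item[(F2)] (Homogeneity.) If $p$ forces a statement whose parameters are
$\mP_\eps$-names, then so does $p\rest\eps$.
\item[(F3)] (Factor lemma.) If $g\in V[G]$ is $\mP_\eps$-generic over $V$,
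then $V[G]$ is a $\mP$-generic extension of $V[g]$.
\item[(F4)] For each formula $\varphi$, the relation
$p\Vdash$ ``$\HC\models\varphi(\sigma_1,\dots,\sigma_n)$'', for names
$\sigma_i\in V_\kappa$, is definable over $V_\kappa$.
\end{itemize}
The last is the usual induction on $\varphi$. Atomic formulas are evaluated in
any large enough $\mP_\eps$, and by (F1) the quantifiers need only range over
names in $V_\kappa$.

The next lemma is a folklore consequence of Solovay's analysis \cite{So}.
Neither it nor (F3) is needed for trees definable in the strict sense.

\begin{lemma}\label{nodes}
If $a\in\HC$ is definable in $V[G]$ from a parameter $z\in V[G_\eps]$, then
$a\in V[G_\eps]$.
\end{lemma}

\begin{proof}
By (F3) we may regard $V[G_\eps]$ as the ground model. So assume that
$z\in V$, and that $a$ is the only set satisfying $\varphi(a,z)$ in $V[G]$.
Write $a=\sigma^{G_\beta}$ with $\sigma$ a $\mP_\beta$-name and
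$\beta<\kappa$. By (F3) and homogeneity, $V[G_\beta]$ satisfies ``$\mP$ forces
$\varphi(a,z)$''. Let $r\in G_\beta$ force this about $\sigma$. The dense
subsets of $\mP_\beta$ in $V[G_\beta]$ form a countable set in $V[G]$, so some
$g\in V[G]$ with $r\in g$ is $\mP_\beta$-generic over $V[G_\beta]$. By (F3),
$\varphi(\sigma^g,z)$ holds in $V[G]$, and therefore $\sigma^g=a$. Thus
$a\in V[G_\beta]\cap V[g]$, and this intersection is $V$ because the two
filters are mutually generic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Suppose that $T$ is a counterexample. Choose an infinite $\eps<\kappa$ such
that the parameter defining $T$ has a $\mQ$-name $\dot z\in V_\kappa$, where
$\mQ=\mP_\eps$. Every node of $T$ lies in $V[G_\eps]$. This is trivial if the
nodes are ordinals, and in general it is Lemma \ref{nodes} applied to each
level $T_\delta$. So there is a condition $p$ forcing that the given
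definition, with parameter $\dot z$, defines an $\omega_1$-tree $T$ with no
cofinal branch, each of whose nodes is the value of a $\mQ$-name in
$V_\kappa$. By (F2) we may take $p\in\mQ$. From now on we work in $V$.

For $\delta<\kappa$ let $h(\delta)$ be the least $\rho\ge\eps+\omega$ such
that $p$ forces every node of $T_\delta$ to be the value of a $\mQ$-name in
$V_\rho$. Since $T_\delta$ is forced to be countable, the $\kappa$-c.c.\ gives
$h(\delta)<\kappa$. Let $R$ be the set of all $(q,\delta,s,t)$ such that
$q\in\mQ$, $q\le p$, $\delta<\kappa$, $s$ and $t$ are $\mQ$-names in
$V_\kappa$, and
\[
q\Vdash\text{``$s\in T_\delta$ and $s<_T t$''}.
\]
By (F4), $R$ and $h$ are definable over $V_\kappa$. (For $h$, the forced
statement has as parameters $\dot z$ and the canonical names for $\delta$,
$V_\rho$, $\mQ$ and $G_\eps$.) Let $\Psi$ be the following $\Sigma^1_1$
sentence:
\begin{quote}
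there are $q$ and a class function $F$, defined on an unbounded class of
ordinals, such that $R(q,\delta,F(\delta),F(\eta))$ for all $\delta<\eta$ in
$\dom F$.
\end{quote}

Let $\alpha<\kappa$ be infinite, regular and closed under $h$. Then
$\mQ\subseteq V_\alpha$ and $|\mQ|<\alpha$. Choose $r\le p$ and a $\mQ$-name
$t\in V_\kappa$ with $r\Vdash t\in T_\alpha$. For each $\delta<\alpha$ there
are a $\mQ$-name $s_\delta\in V_{h(\delta)}\subseteq V_\alpha$ and an
extension of $r$ forcing that $s_\delta$ is the predecessor of $t$ on level
$\delta$. By (F2), the restriction $q_\delta\in\mQ$ of this extension forces
the same. Since $|\mQ|<\alpha$ and $\alpha$ is regular, $q_\delta$ has a
constant value $q\le p$ on an unbounded set $D\subseteq\alpha$. The
predecessors of a node form a chain, so $R(q,\delta,s_\delta,s_\eta)$ holds
for all $\delta<\eta$ in $D$. Hence $q$ and
$F=\langle s_\delta:\delta\in D\rangle$ witness $\Psi$ in
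$(V_\alpha,\in,R\cap V_\alpha)$.

By Lemma \ref{up}, some $q$ and $F$ witness $\Psi$ in $(V_\kappa,\in,R)$. Then
$q\le p$, and $q$ forces that the nodes $F(\delta)$ form a chain meeting
unboundedly many levels. The downward closure of this chain is a cofinal
branch, contrary to the choice of $p$.
\end{proof}

\section{The lower bound}\label{lower}

Throughout this section $\kappa=\omega_1^V$, and we assume the definable tree
property on $\aleph_1$. It is used only through Lemma \ref{list}.

\begin{theorem}\label{lowerthm}
$\kappa$ is $\Pi^1_1$ reflecting in $L$.
\end{theorem}

As in \cite{Le}, inaccessibility comes first, and it holds because otherwise
an Aronszajn tree could be built definably. To make the definability visible
we give the construction, a variant of Todor\v{c}evi\'c's function $\rho_1$
\cite{To}.

\begin{lemma}\label{inacc}
$\kappa$ is inaccessible in $L$.
\end{lemma}

\begin{proof}
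In $L$, $\kappa$ is regular and GCH holds. So if the lemma fails, then
$\kappa=(\lambda^+)^L$ for some $\lambda<\kappa$. Fix a map of $\omega$ onto
$\lambda$ as a parameter. Composing it with the $<_L$-least map of $\lambda$
onto $\alpha$, which lies in $L_\kappa$, we definably assign to each
$0<\alpha<\kappa$ an enumeration $\alpha=\{\alpha_n:n<\omega\}$. Define
$e_\alpha:\alpha+1\to\omega$ recursively by $e_\alpha(\alpha)=0$ and, for
$\xi<\alpha$,
\[
e_\alpha(\xi)=\max\{n,e_{\alpha_n}(\xi)\},
\quad\text{where $n$ is least with }\xi\le\alpha_n .
\]
We check by induction that $e_\alpha$ is finite-to-one, and that for each
$\beta<\alpha$ it differs from $e_\beta$ at only finitely many $\xi\le\beta$.
If $\xi<\alpha$ and $e_\alpha(\xi)\le k$, then $e_{\alpha_n}(\xi)\le k$ for
some $n\le k$, which leaves finitely many $\xi$. If $\beta=\alpha_m$, then
only indices $n\le m$ are used for $\xi\le\beta$. For each such $n$ we have
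$n\le e_{\alpha_n}(\xi)=e_\beta(\xi)$ for all but finitely many
$\xi\le\min\{\alpha_n,\beta\}$. This completes the induction.

It follows that $\{e_\alpha\rest\delta:\alpha\ge\delta\}$ is countable for
each $\delta$. Lemma \ref{list} gives $e:\omega_1\to\omega$ whose proper
initial segments are all finite-to-one. But $e$ takes some value infinitely
often, and it already does so below some countable ordinal.
\end{proof}

We also use G\"odel's basic facts about the structures $(L_\beta,\in)$ with
$\beta>\omega$ a limit ordinal \cite[Chapter 13]{Je}. A single formula defines
a well-ordering of each of them, and they all satisfy a sentence ``$V=L$''
whose transitive set models are levels of $L$.

\begin{proof}[Proof of Theorem \ref{lowerthm}]
By Lemma \ref{inacc}, $L_\kappa=V_\kappa\cap L$ and this is a model of ZFC.
Let $A\subseteq L_\kappa$ be definable over $L_\kappa$, and let $\psi$ be a
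first order sentence in $\in$, $A$ and a further predicate $X$. Suppose that,
in $L$, the $\Pi^1_1$ sentence $\forall X\neg\psi$ fails in
$(V_\xi,\in,A\cap V_\xi)$ whenever $0<\xi<\kappa$. We must find
$X\subseteq L_\kappa$ in $L$ with $(L_\kappa,\in,A,X)\models\psi$. Our
assumption says that $(L_\kappa,\in,A)$ satisfies the following first order
sentence $\theta$:
\begin{quote}
for every ordinal $\xi>0$, the sequence $\langle V_\eta:\eta\le\xi\rangle$
exists, and there is $X\subseteq V_\xi$ such that $\psi$ holds with its
quantifiers restricted to $V_\xi$.
\end{quote}

The limit ordinals $\beta>\omega$ with $L_\beta=V_\beta\cap L$ are unbounded
in $\kappa$. For $\alpha<\kappa$ take the least such $\beta>\alpha$ and put
\[
N_\alpha=(L_\beta,\in,A\cap L_\beta,\alpha),
\]
where $\alpha$ interprets a constant $c$. Each $N_\alpha$ satisfies $\theta$,
``$V=L$'' and ``$c$ is an ordinal''. Introduce also a constant $\underline x$
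for each $x\in L_\kappa$, and for $\delta\le\alpha$ let
\[
f_\alpha(\delta)=\text{the complete theory of }(N_\alpha,x)_{x\in L_\delta}.
\]
The sequence $\langle f_\alpha:\alpha<\kappa\rangle$ is definable over
$L_\kappa$, hence over $\HC$. The theory $f_\alpha(\delta)$ determines
$f_\alpha\rest\delta$, and it is coded by a constructible subset of
$\omega\times L_\delta^{<\omega}$. By Lemma \ref{inacc} there are only
countably many such subsets. So Lemma \ref{list} applies; let $f$ be the
resulting function. The theories $f(\delta)$ increase with $\delta$, so their
union $\Gamma$ is a complete theory. Each countable subset of $\Gamma$ is
contained in some $f(\delta)$, and is therefore true in some
$(N_\alpha,x)_{x\in L_\alpha}$.

By compactness $\Gamma$ has a model. The well-ordering formula gives this
model definable Skolem functions, so the elements definable from the constants
form an elementary submodel $M$. Replacing elements of $M$ by their
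definitions, we see that
\begin{itemize}
\item[$(*)$] any countably many first order statements true of
$m_0,m_1,\ldots$ in $M$ are simultaneously true of some $a_0,a_1,\ldots$ in
some $(N_\alpha,x)_{x\in L_\alpha}$.
\end{itemize}
We apply $(*)$ three times.

First, $M$ is well-founded, since an infinite descending sequence in $M$ would
give one in some $N_\alpha$. So we may take $M$ to be transitive. As $M$
satisfies ``$V=L$'', we have $M\subseteq L$.

Second, let $x\in L_\kappa$. Then $\underline y^M\in\underline x^M$ for all
$y\in x$. There is no other element $m$ of $\underline x^M$, because the
countably many statements $m\in\underline x$ and $m\ne\underline y$ $(y\in x)$
cannot hold together in any $N_\alpha$. By $\in$-induction,
$\underline x^M=x$. Also $M\models A(\underline x)$ if and only if $x\in A$.
Thus $L_\kappa\subseteq M$ and $A^M\cap L_\kappa=A$.

Third, the ordinal $c^M$ differs from every $\xi<\kappa$, because
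$\alpha\notin L_\alpha$ for all $\alpha$. Hence $\kappa\in M$.

Since $M$ is transitive and $L_\kappa\subseteq M\subseteq L$, its version of
$V_\kappa$ is $V_\kappa\cap M=L_\kappa$. Now apply $\theta$ in $M$ with
$\xi=\kappa$. We obtain $X\subseteq L_\kappa$ in $M$, and so in $L$, such that
$(L_\kappa,\in,A,X)\models\psi$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\medskip
\noindent\textbf{Remark.} Leshem notes that $\kappa$ is also $\Pi^1_1$
reflecting in $L[z]$ for every $z\subseteq\omega$. The proof above gives this
too: replace $L$ by $L[z]$, and add a predicate for $z$ to the structures
$N_\alpha$.

\begin{thebibliography}{99}

\bibitem{BaBo} J. Bagaria and R. Bosch, \emph{Proper forcing extensions and
Solovay models}, Arch. Math. Logic \textbf{43} (2004), 739--750.

\bibitem{Bo} R. Bosch, \emph{Small definably-large cardinals}, in: Set Theory
(Centre de Recerca Matem\`atica, Barcelona, 2003--2004), Trends in
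Mathematics, Birkh\"auser, 2006, 55--82.

\bibitem{DaPo} A. S. Daghighi and M. Pourmahdian, \emph{The definable tree
property for successors of cardinals}, Arch. Math. Logic \textbf{55} (2016);
arXiv:1511.04598.

\bibitem{EnHa} A. Enayat and J. D. Hamkins, \emph{ZFC proves that the class of
ordinals is not weakly compact for definable classes}, J. Symbolic Logic
\textbf{83} (2018), 146--164; arXiv:1610.02729.

\bibitem{GoMi} M. Golshani and M. Mirabi, \emph{Definable tree property for
uncountable regular cardinals}, arXiv:1608.06727.

\bibitem{HaSh} L. Harrington and S. Shelah, \emph{Some exact equiconsistency
results in set theory}, Notre Dame J. Formal Logic \textbf{26} (1985),
178--188.

\bibitem{Je} T. Jech, \emph{Set Theory}, third millennium edition, Springer,
2003.

\bibitem{Ka} A. Kanamori, \emph{The Higher Infinite}, second edition,
Springer, 2003.

\bibitem{Le} A. Leshem, \emph{On the consistency of the definable tree
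property on $\aleph_1$}, J. Symbolic Logic \textbf{65} (2000), 1204--1214;
arXiv:math/0005208.

\bibitem{MgSh} M. Magidor and S. Shelah, \emph{The tree property at successors
of singular cardinals}, Arch. Math. Logic \textbf{35} (1996), 385--404.

\bibitem{Sc} D. Schrittesser, \emph{Lightface $\Sigma^1_2$-indescribable
cardinals}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1213--1222;
arXiv:2209.08693.

\bibitem{So} R. M. Solovay, \emph{A model of set-theory in which every set of
reals is Lebesgue measurable}, Ann. of Math. (2) \textbf{92} (1970), 1--56.

\bibitem{To} S. Todor\v{c}evi\'c, \emph{Partitioning pairs of countable
ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\end{thebibliography}
\end{document}
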